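\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\re}{\mathrm{e}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\rea}{Re}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\begin{center}
{\Large\bf On Soliton Resolution and Inelastic Interactions\\[3pt]
for the Generalized Heisenberg Ferromagnet\\[5pt]
Hierarchy on $SU(3)/S(U(1)\times U(2))$}
\end{center}
\begin{center}
Claude\\
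Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We study the long time behaviour of the integrable hierarchy of generalized Heisenberg
ferromagnet equations related to $SU(3)/S(U(1)\times U(2))$. We treat every dispersion law of
degree $d\geq2$ and an open dense set of Schwartz initial data, of any size and with eigenvalues
of any multiplicity. As $t\to\pm\infty$ the solution splits into finitely many explicitly
determined groups of solitons, with an error $O(|t|^{-1/d+\epsilon})$ uniform in $x$. If the odd
part of the dispersion law is at most linear, one of the groups also carries a wave that does not
disperse. This yields the interaction laws for mixtures of quadruplet and doublet solitons, with or
without radiation. Quadruplets may decay or fuse, and a generic doublet breaks into two kinks that
separate logarithmically. The shifts are found in closed form.
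\end{abstract}

\section{Introduction}

We are concerned with the long time behaviour of the solutions to the system
\begin{equation}\label{sys}
\begin{split}
\ri u_t&+u_{xx}+\big((uu_x^*+vv_x^*)u\big)_x=0,\\
\ri v_t&+v_{xx}+\big((uu_x^*+vv_x^*)v\big)_x=0,
\end{split}\qquad |u|^2+|v|^2=1,
\end{equation}
and to the other nonlinear evolution equations (NLEEs) of its hierarchy. This system generalizes
the Heisenberg ferromagnet. Its Lax pair is attached to the symmetric space
$SU(3)/S(U(1)\times U(2))$ and carries a $\mathbb Z_2\times\mathbb Z_2$ reduction
\cite{GMV,SIGMA}. The members of the hierarchy are labelled by a polynomial dispersion law.

Gerdjikov, Grahovski, Mikhailov and Valchev \cite{GGMV} constructed the $N$-soliton solutions and
found two kinds of solitons, quadruplets and doublets. For odd dispersion laws they showed that
quadruplets with distinct velocities scatter elastically, and they computed the shifts. They also
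noticed that a single quadruplet of (\ref{sys}) may decay, and that a single doublet has two humps
moving with variable speed. The interactions of doublets, and all interactions for dispersion laws
that are not odd, were left open. This includes the system (\ref{sys}) itself. Later papers
\cite{YV,VY,VY2,Val} deal with pseudo-Hermitian and matrix versions of the model and with special
solutions. The closest result on the Cauchy problem that we know is due to Wang and Yang \cite{WY}.
It concerns the Newell equation, whose Lax operator has, for one choice of sign, the same form as
ours in canonical gauge. They find the leading term of the radiation for data without solitons, in
sectors that avoid the ray of the long wave. For the classical Heisenberg ferromagnet see \cite{ZGX}.

Our aim is to prove soliton resolution for the whole hierarchy, on the whole line and in the
presence of radiation (Theorem \ref{th1}), and to deduce from it the missing interaction laws
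(Theorems \ref{th2} and \ref{th3}). The radiation enters the shifts. Its own leading term is part
of the error and is not computed.

Section 2 recalls the hierarchy and its inverse scattering transform. We encode the discrete
spectrum by lattices, as is customary for loop groups \cite{PS}, and rely on the dressing method
\cite{NMPZ,TU}. Section 3 identifies the lattices of the solitons of \cite{GGMV}.

Section 4 contains the resolution theorem. The idea of factorizing the jump matrix according to the
signs of the phases is that of Deift and Zhou \cite{DZ}, and its treatment by Hardy projections
goes back to Varzugin \cite{Var} and Do \cite{Do}. We factorize the lattices in the same way and
use the positivity of the jump matrix. No local model problems are then needed, so merging
stationary points and multiple eigenvalues require no special treatment.

In Section 5 we work out the interactions. Decay of solitons is familiar from the three-wave system
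\cite{NMPZ}, and logarithmic separation from multiple pole solutions of scalar equations \cite{WO}.
We determine when and how these effects occur here. Section 6 summarizes the results.

\section{Preliminaries}

\subsection{Lax Pair and the Hierarchy}

We take the boundary conditions $u\to0$, $v\to1$ as $x\to\pm\infty$ and work in the eigenbasis of
the vacuum. Put
\[
S=g^{-1}\begin{pmatrix}0&u&v\\u^*&0&0\\v^*&0&0\end{pmatrix}g,\quad
g=\frac1{\sqrt2}\begin{pmatrix}1&0&-1\\0&\sqrt2&0\\1&0&1\end{pmatrix},\quad
K=\begin{pmatrix}0&0&1\\0&1&0\\1&0&0\end{pmatrix},
\]
$J=\diag(1,0,-1)$ and $I=J^2-\frac23\one$. The pairs $(u,v)$ with $|u|^2+|v|^2=1$ correspond to the
Hermitian matrices $S$ with eigenvalues $1,0,-1$ and $KSK=-S$. The vacuum is $S=J$.

A dispersion law is $f=f_0I+f_1J$, where $f_0$ is an even and $f_1$ an odd real polynomial, and
$f_0(0)=0$. \emph{We assume throughout that $d=\deg f\geq2$.} Let $R=S+R_1/\lambda+\cdots$ be the
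formal series with $R_x=\ri\lambda[S,R]$ and $R^3=R$. The first relation determines recursively the
part of $R_n$ that is off-diagonal with respect to $S$, and the second determines the rest. The Lax
pair is
\[
L=\ri\partial_x+\lambda S,\qquad
A=\ri\partial_t+\sum_{k=1}^d\lambda^kA_k=\ri\partial_t+\Big(f_1R+f_0\big(R^2-\tfrac23\one\big)\Big)_{>0},
\]
where only positive powers of $\lambda$ are kept. The condition $[L,A]=0$ is the NLEE
\begin{equation}\label{nlee}
S_t=\partial_xA_1 .
\end{equation}
This is the hierarchy of \cite{GGMV}, and $f=-\lambda^2I$ gives (\ref{sys}). We write
\[
\Theta(x,t,\lambda)=\lambda xJ+tf(\lambda)=\diag(\theta_1,\theta_2,\theta_3).
\]

\subsection{Riemann-Hilbert Problem}

Let $H^2$ and $H^\infty$ be the Hardy spaces of the upper half plane $\C_+$, and let $\cP_\pm$ be
the Riesz projections on $\R$. Denote by $\cO=\cO_\mu$ the ring of germs holomorphic at $\mu$, and
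put $z=\lambda-\mu$. A \emph{lattice} at $\mu$ is a module $w\cO^3$, where $w$ is a meromorphic
$3\times3$ matrix germ with $\det w\not\equiv0$.

By \emph{spectral data} we mean a pair $D=(G,W)$. Here $G(\lambda)$, $\lambda\in\R$, is a
measurable positive definite matrix with $G^{\pm1}$ bounded and $G-\one,\ (G-\one)/\lambda\in L^2$.
The second member is a family of lattices $W_\mu$, $\mu\in\C_+$, equal to $\cO^3$ outside a finite
set $\Sigma$. We look for a matrix $M$, meromorphic in $\C_+$, such that $M^{\pm1}$ are bounded
outside a compact subset of $\C_+$ and
\begin{equation}\label{rhp}
M^\dag M=G\ \text{ a.e. on }\R,\qquad MW_\mu=\cO^3\ \text{ for all }\mu\in\C_+,\qquad M(0)=\one .
\end{equation}
Values at $0$ and $\infty$ are limits along the imaginary axis. The quotient of two solutions and
its inverse lie in $H^\infty$ and are unitary on $\R$. By the maximum principle the quotient is
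constant, so the solution is unique.

We construct it as $M=\Phi\,\Xi$. By the Wiener-Masani theorem \cite{WM}, $G=\Xi^\dag\Xi$ with
$\Xi^{\pm1}\in H^\infty$, and then $\|\Xi^{\pm1}\|_\infty^2\leq\|G^{\pm1}\|_\infty$. The function
$h=\Xi-(\Xi^\dag)^{-1}$ is in $L^2$. The Poisson extension of
$\Xi-\cP_+h=(\Xi^\dag)^{-1}+\cP_-h$ is both holomorphic and antiholomorphic, hence constant.
Repeating this in the variable $-1/\lambda$ we obtain
\begin{equation}\label{outer}
\Xi-\Xi(\infty)\in H^2,\qquad \big(\Xi-\Xi(0)\big)/\lambda\in H^2,
\end{equation}
with $\Xi(\infty)$ and $\Xi(0)$ unitary. We normalize $\Xi(0)=\one$.

The factor $\Phi$ is rational and unitary on $\R$, and must map the lattices $\Xi W_\mu$ onto
$\cO^3$. Put
\[
\beta_\mu(\lambda)=\frac{\mu}{\mu^*}\,\frac{\lambda-\mu^*}{\lambda-\mu}.
\]
After multiplication by powers of the $\beta_\mu^{-1}$, all the lattices lie in $\cO^3$. If one of
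them is a proper submodule, the values of its elements at $\mu$ are annihilated by a row $p\neq0$.
The elementary dressing factor $\one+(\beta_\mu-1)p^\dag p/(pp^\dag)$ lowers its codimension by
one, and is holomorphic and invertible elsewhere in $\C_+$. Finitely many such steps give $\Phi$.
We define
\[
\cS[D]=M(\infty)JM(\infty)^{-1}.
\]

The reductions act by the multiplicative involution
$X^\sharp(\lambda)=K\big(X(-\lambda^*)^\dag\big)^{-1}K$, which is applied to $G$ and to the
generators $w$ of the lattices. Invariant data are called \emph{symmetric}. For them $M^\sharp=M$
by uniqueness, so $M(\infty)$ commutes with $K$ and $\cS[D]$ comes from a pair $(u,v)$. Symmetric
data are \emph{admissible} if $G-\one$ is a Schwartz function and $G(0)=\one$. Since
$(\re^{\ri\Theta})^\sharp=\re^{\ri\Theta}$, both properties are preserved by the evolution
\[
D(x,t)=\big(\re^{\ri\Theta}G\re^{-\ri\Theta},\ \re^{\ri\Theta}W\big).
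\]

We recall why this evolution solves the NLEE for admissible data. Write
$\Xi^{-1}\Xi(\infty)=\one+Z$. Then $\cP_+(GZ)=-\cP_+(G-\one)$, where $G=G(x,t)$. The operator on the
left is positive definite on $H^2$. It is therefore invertible on $H^2$ and, by taking difference
quotients, on its Sobolev subspaces. Hence $Z=-\cP_+\big((G-\one)(\one+Z)\big)$ is the Cauchy
integral of a Schwartz function depending smoothly on $x,t$. The elementary factors of $\Phi$ are
obtained from those of the constant family $W$ by iterated dressing of the holomorphic invertible
matrix $\Xi\re^{\ri\Theta}$, so they are smooth too. Thus $M$ is smooth in $x,t$, continuous up to
$\R$, and has a termwise differentiable expansion in $1/\lambda$.

The matrix $E=M\re^{\ri\Theta}M(0,0,\lambda)^{-1}$ is holomorphic and invertible in $\C_+$ and
unitary on $\R$. By reflection it is entire. Consequently
\[
E_xE^{-1}=M_xM^{-1}+\ri\lambda MJM^{-1},\qquad E_tE^{-1}=M_tM^{-1}+\ri MfM^{-1}
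\]
are polynomials in $\lambda$, and they vanish at $\lambda=0$. The first is $\ri\lambda S$ with
$S=\cS[D(x,t)]$. It follows that $MJM^{-1}$ has the expansion $R$, and so the second is
$\ri\sum\lambda^kA_k$. We have obtained the following standard fact.

\begin{proposition}\label{pr1}
For admissible data $D$, the function $S(x,t)=\cS[D(x,t)]$ is a smooth solution of (\ref{nlee}) on
$\R^2$. $\Box$
\end{proposition}

\subsection{Direct Scattering Problem}

Let $S-J$ be a Schwartz function of $x$. The Jost solutions of $L\psi=0$ satisfy
$\psi_\pm\re^{-\ri\lambda xJ}\to\one$ as $x\to\pm\infty$. The scattering matrix
$T=\psi_+^{-1}\psi_-$ is unitary, with $\det T=1$, $T(0)=\one$ and $T^\sharp=T$. Its lower principal
minors are $a(\lambda):=T_{33}(\lambda)$ and $a(-\lambda)^*$. We call $S$ \emph{regular} if $a$ has
no real zeros. In that case there is a unique lower triangular unipotent matrix $\Lambda(\lambda)$
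such that $T\Lambda$ is upper triangular.

A $\lambda$-independent gauge transformation turns $L$ into a generalized Zakharov-Shabat operator
with an off-diagonal Schwartz potential. We use the following results on such operators
\cite{BC,NMPZ}; for the present $L$ see also \cite{SIGMA}. The function $a$ extends holomorphically
to $\C_+$, has a unimodular limit at infinity, and $|a|$ depends continuously on the potential,
uniformly on $\R$. For regular $S$ the matrix $\Lambda-\one$ is a Schwartz function, and
$M=\psi_-\Lambda\re^{-\ri\lambda xJ}$ extends meromorphically to $\C_+$. This extension has
determinant one, is continuous up to $\R$, and has poles only at the finitely many zeros of
$a(\lambda)$ and $a(-\lambda^*)$. Its limit at infinity conjugates $J$ into $S$.

By uniqueness $\Lambda^\sharp=\Lambda$, so the data $G=\Lambda^\dag\Lambda$,
$W_\mu=M^{-1}\cO^3$, taken at $x=t=0$, are admissible. For a solution of (\ref{nlee}) in the
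Schwartz class one has $T(t)=\re^{\ri ft}T(0)\re^{-\ri ft}$ \cite{GGMV}, and likewise for $\Lambda$.
Hence $M\re^{\ri\Theta}$ is annihilated by $L$ and $A$. It differs from $M(0,0,\lambda)$ by a left
factor that is entire, invertible and unitary on $\R$. This means that $M$ solves (\ref{rhp}) for
$D(x,t)$.

Regularity is clearly an open condition. To see that it is dense, replace $S$ by
$\re^{hX}S\re^{-hX}$, where $h(x)$ is real, smooth and compactly supported, and all entries of $X$
equal $\ri$. Since $X$ is skew-Hermitian and commutes with $K$, this is an allowed perturbation.
The first variation of $a$ is
\[
\delta a=\int h\,\partial_x\big(\psi_+^{-1}X\psi_-\big)_{33}\,\rd x .
\]
Let $\lambda$ be a real zero of $a$, so that $\lambda\neq0$. If these variations did not span $\C$
over $\R$, then $\rea\big[c\,(\psi_+^{-1}X\psi_-)_{33}\big]$ would be independent of $x$ for some
$c\neq0$. But
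$(\psi_+^{-1}X\psi_-)_{33}=\ri T_{13}\re^{2\ri\lambda x}+\ri T_{23}\re^{\ri\lambda x}+o(1)$ as
$x\to+\infty$. This would give $T_{13}=T_{23}=T_{33}=0$, contrary to unitarity. The real zeros form
a compact set, so there is a family of perturbations with $m$ real parameters for which $a$ is a
submersion near them. Its zero set in $\R\times\R^m$ has dimension $m-1$, and almost every small
parameter gives a regular potential. Collecting these facts we get:

\begin{proposition}\label{pr2}
The regular initial data are open and dense in the Schwartz class. Each of them is the initial value
of a global solution $\cS[D(x,t)]$ with admissible $D$. Every Schwartz class solution with that
initial value coincides with it. $\Box$
\end{proposition}

\section{Dressing Factors and Soliton Solutions}

Pure soliton solutions correspond to $G=\one$. Let $\mu=\omega+\ri\kappa$ with $\kappa>0$, let
$p=(p_1,p_2,p_3)\neq0$ be a row, and put $C=-K$. In our basis the one-soliton dressing factor of
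\cite{GGMV} is
\begin{equation}\label{dress}
\Phi=\one+\frac{\lambda\,np}{\lambda-\mu}+\frac{\lambda\,CnpC}{\lambda+\mu},
\end{equation}
with a column $n$ specified below. We write $P=p\,\re^{-\ri\Theta(x,t,\mu)}$. The rows $e_j$ and the
matrix units $E_{jk}$ have their usual meaning.

\subsection{Quadruplet Solitons}

For $\omega\neq0$ one has
$n=\frac1{\mu^*}\big(\frac{pp^\dag}{2\ri\kappa}-\frac{pCp^\dag}{2\omega}C\big)^{-1}p^\dag$. The
inverse of $\Phi$ is holomorphic at $\mu$, so the lattice there is
\[
W(p)=\{h\in\cO^3:\ p\,h(\mu)=0\}.
\]
It is accompanied by $W(p)^\sharp$ at $-\mu^*$. In terms of the constants $\alpha,\beta,\gamma$ of
\cite{GGMV}, $p=(\sqrt2\alpha^*,\gamma^*,-\sqrt2\beta^*)$. The evolution replaces $p$ by $P$, and
evaluating $\Phi(\infty)$ gives (cf.\ \cite{GGMV,VY})
\begin{equation}\label{quad}
\begin{gathered}
u=-\frac{2\sqrt2\,\ri\omega\kappa\,Q\,(P_1+P_3)^*P_2}{\mu^*Q^{*2}},\qquad
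v=\frac{Q\big(\mu Q^*-2\ri\omega\kappa|P_1+P_3|^2\big)}{\mu^*Q^{*2}},\\
Q=\omega(|P_1|^2+|P_3|^2)+\mu^*|P_2|^2-2\ri\kappa\rea(P_1P_3^*).
\end{gathered}
\end{equation}
If only $p_j$ and $p_k$ are nonzero, $j<k$, we speak of a \emph{soliton of type $(j,k)$}. Type
$(1,3)$ is a breather with $u=0$.

\subsection{Doublet Solitons}

Let $\mu=\ri\kappa$ and $q=Kp^\dag$. Now $pq=2\rea(p_1p_3^*)+|p_2|^2=0$, and $n$ is determined by
$(\one+\frac12CnpC)Cp^\dag=\ri\sigma n$ with $\sigma$ real. Put
\[
W(p,s)=\{cq/z+h:\ c\in\C,\ h\in\cO^3,\ p\,h(\ri\kappa)=cs\},\qquad s\in\R .
\]
One has $W(cp,|c|^2s)=W(p,s)$ for $c\neq0$, and $KW(p,s)=W(pK,s)$. Using $pq=0$ one checks the two
representations
\begin{align}
W(p,s)&=\Big(\one+\frac{qp}{sz}\Big)\cO^3 &&\text{if }s\neq0,\label{bas1}\\
W(p,s)&=\begin{pmatrix}1&-p_2&p_3^*\\0&1&p_2^*\\0&0&1\end{pmatrix}
(\one+szE_{13})\diag(z,1,z^{-1})\,\cO^3&&\text{if }p_1=1.\label{bas2}
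\end{align}
The only singular term of $\Phi\,(cq/z+h)$ is $\ri c(\kappa s-\sigma)n/z$, and $\det\Phi=1$. Hence
the lattice of (\ref{dress}) is $W(p,s)$ with $s=\sigma/\kappa$.

If $\Psi=\Psi^\sharp$ is holomorphic and invertible at $\mu$, the definitions give
\begin{equation}\label{rule}
\Psi W(p)=W(p\Psi^{-1}),\qquad \Psi W(p,s)=W\big(p\Psi^{-1},\ s+p\Psi^{-1}\Psi'q\big),
\end{equation}
where $\Psi$ and its $\lambda$-derivative $\Psi'$ are evaluated at $\mu$. Take $\Psi=\re^{\ri\Theta}$
and put $V=-f_1(\ri\kappa)/(\ri\kappa)$, $y=x-Vt$. Then $p$ evolves into $P$ and $s$ into $s(x,t)$,
where
\begin{equation}\label{evol}
\begin{gathered}
|P_1|=|p_1|\re^{\kappa y},\quad|P_2|=|p_2|,\quad|P_3|=|p_3|\re^{-\kappa y},\qquad
s(x,t)=s+\eta y+\rho t,\\
\eta=-2\im(p_1p_3^*),\qquad
\rho=\eta\big(V+f_1'(\ri\kappa)\big)+|p_2|^2\im f_0'(\ri\kappa).
\end{gathered}
\end{equation}
With $Q=\frac12PP^\dag-\ri\kappa s(x,t)$ the solution is
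\begin{equation}\label{doub}
u=\sqrt2\,Q^*(P_1+P_3)^*P_2/Q^2,\qquad v=Q^*\big(|P_1+P_3|^2-Q\big)/Q^2 .
\end{equation}
If $p_1p_3=0$, then $p_2=0$ and $\rho=0$, and we may take $p=e_1$ or $p=e_3$. The solution is then a
\emph{kink},
\begin{equation}\label{kink}
u=0,\qquad v=\exp\big(4\ri\arctan(2\kappa s\,\re^{\mp2\kappa y})\big),
\end{equation}
with the upper sign for $e_1$.

\subsection{Diagonal and Multisoliton Data}

We call data \emph{diagonal} if $G=\diag(d_1,d_2,d_3)$ and the lattices have diagonal generators.
Then $M$ is diagonal and $\cS[D]=J$. The factor $\Xi$ equals $\delta=\diag(\delta_1,\delta_2,\delta_3)$,
where
\begin{equation}\label{delta}
\delta_j(\lambda)=\exp\Big(\frac{\lambda}{2\pi\ri}\int_\R\frac{\ln d_j(s)}{s(s-\lambda)}\,\rd s\Big).
\end{equation}
The quadruplet lattice $W(e_j)$ is diagonal. We call it \emph{state $j$}. The dressing factors of
the three states are
\begin{equation}\label{states}
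\begin{gathered}
\Delta^{(1)}(\lambda,\mu)=\diag\big(\beta_\mu(\lambda),1,\beta_\mu(-\lambda)\big),\qquad
\Delta^{(3)}(\lambda,\mu)=\diag\big(\beta_\mu(-\lambda),1,\beta_\mu(\lambda)\big),\\
\Delta^{(2)}(\lambda,\mu)=\diag\big(1,\beta_\mu(\lambda)\beta_\mu(-\lambda),1\big).
\end{gathered}
\end{equation}
At $\mu=\ri\kappa$ the states $1,2,3$ are by definition $W(e_1,0)$, $\cO^3$ and $W(e_3,0)$. Their
dressing factors are again (\ref{states}).

Admissible data are \emph{simple} if their nontrivial lattices are non-diagonal quadruplet and
doublet lattices, placed at points $\mu_1,\dots,\mu_N$ with disjoint sets $\{\mu_n,-\mu_n^*\}$. By
(\ref{rule}), the $N$-soliton solutions of \cite{GGMV}, obtained by successive dressing at such
points, have simple data with $G=\one$.

\begin{remark}\label{rem1}
Suppose that the zeros $\mu_n$ of $a$ are simple and that $\mu_n\neq-\mu_m^*$ for all $n,m$. At
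$\mu_n$ only the second column of $M$ has a pole. It is simple, with residue proportional to the
third column \cite{BC}, so $W_{\mu_n}=(\one+cE_{32}/z)\cO^3$. Replacing $M$ by
$M\Delta^{(3)}(\lambda,\mu_n)$ does not change $S$ and turns this lattice into one of type $(2,3)$.
Such initial values therefore have simple data too.
\end{remark}

\section{Soliton Resolution}

In this section $D$ denotes arbitrary admissible data, and the sign of $t$ is fixed. All asymptotic
objects depend on this sign. Constants are independent of $x$ and $t$.

\subsection{Reduced Data}

For $\lambda\in\C_+$ put $\nu_j=\im\theta_j/\im\lambda$ and introduce the velocities
\begin{equation}\label{vel}
V_{12}=-\frac{\im(f_1+f_0)}{\im\lambda},\qquad V_{23}=-\frac{\im(f_1-f_0)}{\im\lambda},\qquad
V_{13}=-\frac{\im f_1}{\im\lambda},
\end{equation}
with $V_{kj}=V_{jk}$. On $\R$ these quotients are extended by continuity, that is, replaced by
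$\lambda$-derivatives. Then
\begin{equation}\label{nu}
\nu_j-\nu_k=(k-j)\big(x-V_{jk}(\lambda)t\big).
\end{equation}
On $\R$, the functions $V_{12}$ and $V_{23}$ are polynomials of degree $d-1\geq1$. The polynomial
$V_{13}$ is constant only if $f_1=c_1\lambda$, with $c_1=0$ allowed. In that case we call
$\xi_0=-c_1$ the \emph{exceptional velocity}. Let $\cV$ be the finite set consisting of all
$V_{jk}(\mu)$ with $\mu\in\Sigma$, and of $\xi_0$ when it exists.

Consider a ray $x=\xi t$. At each $\lambda$, write $j\prec k$ if $\nu_j>\nu_k$ on the ray, and call
$j,k$ \emph{tied} if $\nu_j=\nu_k$. A matrix $U$ is \emph{triangular} if $U-\one$ has nonzero entries
only in positions $(j,k)$ with $j\prec k$. A matrix is \emph{split} if it has nonzero entries only in
tied positions. Block Gauss decomposition of the positive matrix $G$, and column reduction over
$\cO$ of a generator of $W_\mu$, give
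\begin{equation}\label{red}
G=U^\dag G^\xi U,\qquad W^\xi_\mu=U_\mu W_\mu .
\end{equation}
Here $U$ and the meromorphic germ $U_\mu$ are triangular, $G^\xi$ is split, and $W_\mu^\xi$ has a
split generator. The \emph{reduced data} $D^\xi=(G^\xi,W^\xi)$ are unique: $W^\xi_\mu$ is the direct
sum of the lattices induced by $W_\mu$ on the quotients of the coordinate flag defined by $\prec$.
They are symmetric, because $\nu_j(-\lambda^*)=-\nu_{4-j}(\lambda)$ shows that $\sharp$ preserves
triangular and split matrices. We set
\[
S^\xi(x,t)=\cS[D^\xi(x,t)].
\]

If $\xi$ is not exceptional, ties occur at finitely many real points only. Then $G^\xi$ is diagonal
almost everywhere. Where $j\prec k\prec l$, its entries are given by
\begin{equation}\label{dj}
d_j=G_{jj},\qquad d_l=1/(G^{-1})_{ll},\qquad d_jd_kd_l=\det G .
\end{equation}
The factor $\Xi=\delta$ is independent of $x,t$ and commutes with $\Theta$. Thus $S^\xi$ is the pure
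soliton solution with data $(\one,\delta W^\xi)$. Its lattices are diagonal except at those $\mu$
for which some $V_{jk}(\mu)$ equals $\xi$.

At $\xi=\xi_0$ the indices $1$ and $3$ are always tied. At $\mu\in\C_+$ the index $2$ is tied with
them only if $\im f_0(\mu)=0$, and on $\R$ only at finitely many points. Suppose that all the reduced
lattices decompose along the blocks $\{1,3\}$ and $\{2\}$. Then so does $M$, and $f_0I$ acts
trivially on the data. Hence $S^{\xi_0}$ is a wave of fixed shape,
\begin{equation}\label{wave}
u=0,\qquad v=v_\pm(x-\xi_0t),\qquad |v_\pm|=1,
\end{equation}
where $\pm$ is the sign of $t$.

\subsection{Comparison of Spectral Data}

Fix $1<r\leq2$ and disjoint closed discs in $\C_+$ centred at the points of $\Sigma$. Let $\Gamma$
consist of their boundary circles and the point $\ri$. For $X\in L^2(\R)$ put
\[
[X]=\|\cP_-X\|_r+\max_\Gamma|\cP_+X| .
\]
We consider data $D$, $\tilde D$ with the same $\Sigma$. We assume that $G^{\pm1},\tilde G^{\pm1}$
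are bounded by a fixed constant, and that all lattices lie between $z^m\cO^3$ and $z^{-m}\cO^3$ for
a fixed $m$. The data are called \emph{$\varepsilon$-close} if:
\begin{itemize}
\item[(a)] $G=U^\dag\tilde GU$, where for $X=U^{\pm1}-\one$ both $X$ and $X/\lambda$ are in $L^2$
and $[X]+[X/\lambda]\leq\varepsilon$;
\item[(b)] $\tilde W_\mu=U_\mu W_\mu$, where $U_\mu^{\pm1}$ are Laurent polynomials in $z$ and
$|U_\mu^{\pm1}-\one|\leq\varepsilon$ on the circle around $\mu$.
\end{itemize}
We compare the factors $\Xi$ first, and then the factors $\Phi$.

By (a), the matrix $\Omega=\Xi U^{-1}\tilde\Xi^{-1}$ is unitary on $\R$. With $X=U^{-1}-\one$ we have
\begin{equation}\label{Om}
\frac{\Omega-\one}{\lambda}=
\Big\{\frac{\Xi\tilde\Xi^{-1}-\one}{\lambda}+\Xi\,\cP_+(X/\lambda)\,\tilde\Xi^{-1}\Big\}
+\Xi\,\cP_-(X/\lambda)\,\tilde\Xi^{-1}.
\end{equation}
The expression in braces is in $H^2$ by (\ref{outer}), and the last term is $O(\varepsilon)$ in
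$L^r$. Since $\cP_-$ is bounded on $L^r$, we get $\|\cP_-((\Omega-\one)/\lambda)\|_r=O(\varepsilon)$.
The same argument applies to $\Omega^\dag=\Omega^{-1}=\tilde\Xi U\Xi^{-1}$. Taking adjoints exchanges
$\cP_-$ and $\cP_+$, so the whole left side of (\ref{Om}) is $O(\varepsilon)$ in $L^r$. Hence the
expression in braces is $O(\varepsilon)$ in $L^r$, and by Cauchy's formula it is $O(\varepsilon)$ on
$\Gamma$. As $\cP_+(X/\lambda)=O(\varepsilon)$ on $\Gamma$, we conclude that
\[
\Xi-\tilde\Xi=O(\varepsilon)\quad\text{on }\Gamma .
\]
Now repeat this for $\Xi(\infty)^{-1}\Xi$ and $\tilde\Xi(\infty)^{-1}\tilde\Xi$, without dividing by
$\lambda$. These two matrices also differ by $O(\varepsilon)$ on $\Gamma$. Therefore
$\Xi(\infty)-\tilde\Xi(\infty)=O(\varepsilon)$.

Next let $b=\prod_{\mu\in\Sigma}\beta_\mu^{-m}$. The matrices $b\Phi^{\pm1}$ and $b\tilde\Phi^{\pm1}$
are holomorphic in $\C_+$ and unitary on $\R$, so $\Phi^{\pm1},\tilde\Phi^{\pm1}$ are uniformly
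bounded on the circles. The matrix $Y=\Xi U_\mu^{-1}\tilde\Xi^{-1}$ maps $\tilde\Xi\tilde W_\mu$ onto
$\Xi W_\mu$, and $Y^{\pm1}=\one+O(\varepsilon)$ on the circle around $\mu$. It follows that
$\Phi Y\tilde\Phi^{-1}$ is holomorphic and invertible in the disc. So $\Phi\tilde\Phi^{-1}$ has the
same principal part at $\mu$ as $\Phi(\one-Y)\tilde\Phi^{-1}$. By Cauchy's formula this principal
part is $O(\varepsilon)$ on $\R$. The same holds for $\tilde\Phi\Phi^{-1}$, whose reflection
$\lambda\mapsto(\tilde\Phi\Phi^{-1})(\lambda^*)^\dag$ is $\Phi\tilde\Phi^{-1}$. Thus all principal
parts of the rational function $\Phi\tilde\Phi^{-1}$ are $O(\varepsilon)$ at $\lambda=0$, where the
function equals $\one$. Its value at infinity is therefore $\one+O(\varepsilon)$. This proves:

\begin{proposition}\label{pr3}
If $D$ and $\tilde D$ are $\varepsilon$-close, then $|\cS[D]-\cS[\tilde D]|\leq C\varepsilon$. The
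constant depends only on $r$, $\Gamma$, $m$ and the bound for $G^{\pm1},\tilde G^{\pm1}$. $\Box$
\end{proposition}

\subsection{Oscillatory Integrals}

Let $\phi$ be a real polynomial of degree $n\geq1$ with leading coefficient $\gamma$, and put
$\tau=|\gamma|^{-1/n}$. Van der Corput's lemma \cite[Ch.~VIII]{St} says that the integral of
$\re^{\ri\phi}$ over any bounded interval is at most $C_n\tau$ in modulus. After an integration by
parts, an interval at distance $\varrho$ from a point contributes at most $C\tau/\varrho$ to the
Cauchy integral of $\re^{\ri\phi}$ at that point.

Let $h$ equal $\re^{\ri\phi}$ on a bounded interval on which $\phi'\geq0$, and let $h=0$ elsewhere.
Then $\cP_+h=O(\tau)$ on $\Gamma$. It remains to estimate
\[
\cP_-h(y)=-\frac1{2\pi\ri}\int\frac{h(s)\,\rd s}{s-y+\ri0}.
\]
Let $\varrho(y)$ be the distance from $y$ to the set formed by the endpoints of the interval and the
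real parts of the roots of $\phi'$.

Suppose first that $\varrho=\varrho(y)\geq\tau$. Factorizing $\phi'$, we see that
$|\phi'(y)|\geq|\gamma|\varrho^{n-1}\geq1/\tau$. We also see that $|\phi'(s)/\phi'(y)-1|\leq\frac12$
for complex $s$ with $|s-y|\leq c\varrho$, where $c=c(n)\in(0,1)$. The part $|s-y|\geq c\varrho$ of
the integral is $O(\tau/\varrho)$. The remaining part is present only if $y$ lies in the interval.
We deform it to the upper semicircle, on which $\im\phi(s)\geq\im s/(2\tau)$. It is then bounded by
$\int_0^\pi\re^{-c\varrho\sin\vartheta/2\tau}\rd\vartheta=O(\tau/\varrho)$. Since $r>1$, the $L^r$
norm of $\cP_-h$ over $\{\varrho\geq\tau\}$ is $O(\tau^{1/r})$.

The set $\{\varrho<\tau\}$ has measure $O(\tau)$. On it, the part of $h$ supported in
$\{\varrho\geq2\tau\}$ contributes $O(1)$ pointwise. The rest of $h$ has $L^r$ norm $O(\tau^{1/r})$,
and $\cP_-$ is bounded on $L^r$. Altogether $[h]\leq C(\tau+\tau^{1/r})$.

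Finally, a Schwartz function $F$ is a superposition of the indicators of the intervals with
endpoints $0$ and $s$, with weights of modulus $|F'(s)|$. Minkowski's inequality gives:

\begin{proposition}\label{pr4}
Let $X=F\re^{\ri\phi}$ on an interval, possibly unbounded, on which $\phi'\geq0$, and $X=0$
elsewhere. Then $[X]\leq C\|F'\|_1(\tau+\tau^{1/r})$, where $C$ depends only on $n$, $r$ and
$\Gamma$. $\Box$
\end{proposition}

\subsection{Asymptotics on the Whole Line}

Let $|t|$ be large, and put $w=|t|^{1/d}$ and $\varepsilon=|t|^{-1/(rd)}$. The zones
$Z_\xi=\{x:|x-\xi t|\leq w\}$, $\xi\in\cV$, are disjoint. We claim that $D(x,t)$ and $D^\xi(x,t)$ are
$O(\varepsilon)$-close in each of the following cases:
\[
\text{(i) }\ \xi\in\cV\text{ and }x\in Z_\xi;\qquad\qquad
\text{(ii) }\ x\text{ lies in no zone and }\xi=x/t .
\]
Only finitely many orderings of three indices exist. The uniform bounds required in Proposition
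\ref{pr3} therefore hold, and the germs $U_\mu$ can be taken from a finite list.

\subsubsection*{Continuous spectrum}
Conjugate (\ref{red}) by $\re^{\ri\Theta}$. The real axis consists of a bounded number of intervals
on which the ordering is constant. On each of them, the entries of $U^{\pm1}-\one$ and their
quotients by $\lambda$ belong to a fixed finite list of Schwartz functions. Indeed, $G-\one$ is a
Schwartz function vanishing at $0$, and the principal minors of $G$ are bounded below. The entry
$(j,k)$ acquires the factor $\re^{\ri\phi}$ with $\phi=\theta_j-\theta_k$. It is supported where
$(k-j)(\xi-V_{jk}(\lambda))t>0$, and $\phi'$ is given by (\ref{nu}).

Suppose that $\phi$ has degree $n\geq2$. Then $\tau\leq C|t|^{-1/d}$. In case (ii), $\phi'>0$ on the
support. In case (i) this can fail only where $|V_{jk}(\lambda)-\xi|\leq w/|t|$. That set has measure
$O\big((w/|t|)^{1/(n-1)}\big)=O(|t|^{-1/d})$. Its contribution to $[\,\cdot\,]$ is bounded by the
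$L^r$ norm, which is $O(\varepsilon)$.

If $\phi$ is linear, then $\{j,k\}=\{1,3\}$ and $V_{13}\equiv\xi_0$. Either $\xi=\xi_0$ and the entry
is absent, or $\phi'\geq2w$ and $\tau\leq|t|^{-1/d}$. In all cases Proposition \ref{pr4} gives
condition (a).

\subsubsection*{Discrete spectrum}
We have $W_\mu^\xi(x,t)=\re^{\ri\Theta}U_\mu\re^{-\ri\Theta}\,W_\mu(x,t)$. Let $\hat U$ be the Laurent
series of $\re^{\ri\Theta}U_\mu\re^{-\ri\Theta}$ at $\mu$, truncated at a high fixed order. The matrix
$\hat U$ is triangular, so $\hat U^{-1}$ is a Laurent polynomial with a pole of bounded order. If the
order of truncation is high enough, then
$\hat U^{-1}\re^{\ri\Theta}U_\mu\re^{-\ri\Theta}=\one+O(z^{2m+1})$. Such a matrix preserves every
lattice between $z^m\cO^3$ and $z^{-m}\cO^3$. Hence $W_\mu^\xi(x,t)=\hat UW_\mu(x,t)$.

If $j\prec k$ at $\mu$, then $x$ lies outside the zone of $V_{jk}(\mu)$, on the same side as the ray.
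By (\ref{nu}), the coefficients of $\hat U_{jk}$ are bounded by
\[
C(|x|+|t|)^l\exp\big(-\im\mu\;|x-V_{jk}(\mu)t|\big)=O(\re^{-cw})
\]
for a fixed $l$ and some $c>0$. This gives condition (b), and the claim follows.

\subsubsection*{Assembling the zones}
In case (ii) the data $D^\xi$ are diagonal. Proposition \ref{pr3} thus gives $S=J+O(\varepsilon)$
outside the zones, and $S=S^\xi+O(\varepsilon)$ in $Z_\xi$.

It remains to estimate $S^\xi$ outside $Z_\xi$. We break the ties of $D^\xi$ by declaring $j\prec k$
if $(k-j)(x-\xi t)>0$, and factorize each block as in (\ref{red}). The result is diagonal. At
$\mu\in\Sigma$ the new triangular factors have entries only where $V_{jk}(\mu)=\xi$, so the estimate
for the discrete spectrum applies. On $\R$ a factor appears only if $\xi=\xi_0$. It has a single
entry, with piecewise Schwartz amplitude as before and with a linear phase of slope
$2|x-\xi t|\geq2w$. Hence $S^\xi=J+O(\varepsilon)$ outside $Z_\xi$.

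The exponent $r$ may be taken arbitrarily close to $1$. If $G=\one$, only the discrete spectrum is
present, and we may take for $w$ a small multiple of $|t|$. We arrive at our main result.

\begin{theorem}\label{th1}
Let $f$ be any dispersion law of degree $d\geq2$, and let $S$ be the solution of (\ref{nlee}) with
admissible data $D$. In particular, $S$ may be the solution with any regular Schwartz initial value.
Then for every $\epsilon>0$, as $t\to\pm\infty$,
\begin{equation}\label{main}
\sup_{x\in\R}\Big|S(x,t)-J-\sum_{\xi\in\cV}\big(S^\xi(x,t)-J\big)\Big|=O\big(|t|^{-1/d+\epsilon}\big).
\end{equation}
For non-exceptional $\xi$, the term $S^\xi$ is the pure soliton solution with lattices
$\delta W^\xi$, given by (\ref{delta}), (\ref{red}) and (\ref{dj}). If $\xi_0$ exists and
$\im f_0\neq0$ on $\Sigma$, then $S^{\xi_0}$ is a wave (\ref{wave}). If $G=\one$, the error is
$O(\re^{-c|t|})$ for some $c>0$. $\Box$
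\end{theorem}

\section{Interactions of Quadruplet and Doublet Solitons}

From now on the data are simple. We say that $\mu_n$ has a \emph{branch} with velocity $\xi$ if
$W^\xi_{\mu_n}$ is not diagonal. On every other ray $\mu_n$ is in one of the three states.

\subsection{Decay, Fusion and Shifts}

Consider a quadruplet. A constant triangular matrix can remove the component $p_k$ whenever
$p_j\neq0$ for some $j\prec k$. So the reduced lattice is $W(p^\xi)$, where $p^\xi$ keeps only those
nonzero components of $p$ whose $\nu_j$ is largest. A soliton of type $(j,k)$ therefore has one
branch. Its velocity is $V_{jk}(\mu)$, with state $k$ on its left and state $j$ on its right.

If $p_1p_2p_3\neq0$, we use $V_{12}-V_{23}=-2\im f_0(\mu)/\kappa$ and $2V_{13}=V_{12}+V_{23}$. Reading
from left to right, (\ref{nu}) gives three possibilities:
\begin{equation}\label{table}
\begin{array}{ll}
t\im f_0(\mu)<0:&\text{state 3, soliton }(2,3),\text{ state 2, soliton }(1,2),\text{ state 1};\\[2pt]
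t\im f_0(\mu)>0:&\text{state 3, breather }(1,3),\text{ state 1};\\[2pt]
\im f_0(\mu)=0:&\text{state 3, one branch with }p^\xi=p,\text{ state 1}.
\end{array}
\end{equation}

For a doublet all three velocities (\ref{vel}) equal $V$, so there is one branch. On its right the
triangular matrices are upper triangular. By (\ref{bas2}) and (\ref{bas1}), the state there is $1$ if
$p_1\neq0$, and $2$ otherwise. Applying $K$, we see that the state on its left is $3$ if $p_3\neq0$,
and $2$ otherwise.

Suppose now that $G^\xi$ is diagonal and that only $\mu_n$ has a branch with velocity $\xi$. Let
$j_m$ be the state of $\mu_m$ on this ray, and put
\begin{equation}\label{Delta}
\Delta(\lambda)=\delta(\lambda)\prod_{m\neq n}\Delta^{(j_m)}(\lambda,\mu_m)
=\diag(\Delta_1,\Delta_2,\Delta_3).
\end{equation}
This matrix is symmetric and commutes with $\Theta$. If $M$ solves (\ref{rhp}) for $D^\xi(x,t)$, then
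$M\Delta^{-1}$ solves the one-soliton problem whose lattice at $x=t=0$ is $\Delta W^\xi_{\mu_n}$. Both
give the same $S^\xi$. We have shown the following.

\begin{theorem}\label{th2}
For simple data, only $\xi_0$ and the velocities of the branches contribute to (\ref{main}). A
quadruplet with $p_1p_2p_3\neq0$ and $\im f_0(\mu)<0$ comes in as one breather and goes out as two
solitons, of types $(1,2)$ and $(2,3)$. If $\im f_0(\mu)>0$, the reverse process takes place. Every
other quadruplet has one branch, with the same $p^\xi$ and velocity for both signs of $t$.

If a branch is the only one with its velocity $\xi$ and $G^\xi$ is diagonal, then $S^\xi$ is the
one-soliton solution (\ref{quad}) or (\ref{doub}). Its parameters are obtained from $p^\xi$, or from
$(p,s)$, by (\ref{rule}) with $\Psi=\Delta$. $\Box$
\end{theorem}

For a branch of type $(j,k)$ define the centre by $|P_j|=|P_k|$. The centre and the phase as
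$t\to\pm\infty$ are then
\begin{equation}\label{shift}
x=V_{jk}(\mu_n)\,t+\frac{\ln|c_n^\pm|}{(k-j)\kappa_n},\qquad \arg c_n^\pm,\qquad\text{where}\quad
c_n^\pm=\frac{p_{n,k}}{p_{n,j}}\,\frac{\Delta_j(\mu_n)}{\Delta_k(\mu_n)} .
\end{equation}
Thus $c_n^\pm$ contains one factor due to the radiation and one factor for each other eigenvalue.
When the $n$-th soliton overtakes the $m$-th one, of type $(j',k')$, the state $j_m$ changes from $k'$
to $j'$. By (\ref{states}), this contributes to $c_n^+/c_n^-$ the factor
\begin{equation}\label{two}
\beta_{\mu_m}(\mu_n)^{\alpha\cdot\alpha'}\;\beta_{\mu_m}(-\mu_n)^{\alpha\cdot(\alpha'K)},\qquad
\alpha=e_j-e_k,\quad\alpha'=e_{j'}-e_{k'} .
\end{equation}

\begin{example}
For two breathers the exponents in (\ref{two}) are $2$ and $-2$. With $f_0=0$ and $G=\one$ we recover
the position shifts of \cite{GGMV}. For two solitons of type $(1,2)$ the exponents are $2$ and $1$,
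and the faster soliton is shifted by
\[
\frac1{\kappa_n}\ln\frac{|\mu_n-\mu_m^*|^2\,|\mu_n+\mu_m^*|}{|\mu_n-\mu_m|^2\,|\mu_n+\mu_m|}.\qquad\Box
\]
\end{example}

\subsection{Splitting of Doublets}

A doublet need not stay in one piece, because $s(x,t)$ may grow along its ray. Below, closeness of
lattices is understood in the sense of condition (b).

If $\rho=0$, then (\ref{bas1}), (\ref{bas2}) and (\ref{evol}) show that the lattice is
$O(\re^{-\kappa|y|})$-close to its right or left state as $y\to\pm\infty$, uniformly in $t$. The same
is true for a branch of a quadruplet with $y=x-\xi t$, since one component of $P$ then dominates.

Let $\rho\neq0$, so that $p_1p_3\neq0$. We claim that for $y\geq0$ the lattice $W(P,s(x,t))$ is
$O(|t|^{-1/2})$-close to the kink lattice
\[
W(e_1,s^R),\qquad s^R=\rho t\,\re^{-2\kappa y}/|p_1|^2 .
\]
For $0\leq y\leq(2\kappa)^{-1}\ln|t|$ the number $1/s^R$ is bounded, and (\ref{evol}) gives
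\[
KP^\dag P/s(x,t)=E_{31}/s^R+O(|t|^{-1/2}).
\]
The claim then follows from (\ref{bas1}). For larger $y$ we divide $P$ by $P_1$ and use
(\ref{bas2}). The first matrix there is $\one+O(|t|^{-1/2})$, and
$s(x,t)/|P_1|^2=s^R+O(|t|^{-1}\ln|t|)$, which again gives the claim. In the same way, for $y\leq0$
the lattice is close to $W(e_3,s^L)$ with $s^L=\rho t\,\re^{2\kappa y}/|p_3|^2$.

Several doublets may share a velocity $\xi$. For an even dispersion law all of them do. Let
$\ri\kappa_1,\dots,\ri\kappa_l$, with $\kappa_1<\dots<\kappa_l$, be those of velocity $\xi$ with
$\rho_n\neq0$. Let $\hat S^\xi$ be the function obtained from $D^\xi$ by replacing their lattices with
$\cO^3$. Put $\ell=c\ln|t|$, with $c>0$ so small that the intervals
\[
|y|\leq\ell,\qquad |y\mp(2\kappa_n)^{-1}\ln|t||\leq\ell,\quad n=1,\dots,l,
\]
are disjoint. We replace each of the $l$ lattices by its kink lattice. Outside its own interval a
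kink lattice is $O(|t|^{-c'})$-close to a diagonal one, for some $c'>0$. This is $\cO^3$ on the side
of the ray, and state $1$ or $3$ on the outer side.

In the central interval, Proposition \ref{pr3} therefore gives $S^\xi=\hat S^\xi+O(|t|^{-c'})$. For
$|y|\geq\ell$, all the remaining lattices are $O(|t|^{-c'})$-close to their right or left states. If
$G^\xi$ is not diagonal, we diagonalize it as in the last step of the proof of Theorem \ref{th1}. By
Proposition \ref{pr4} with $r=2$, the error is $O(\ell^{-1/2})$. Up to these errors, $\hat S^\xi=J$ for
$|y|\geq\ell$, and at most one non-diagonal lattice is left in the data of $S^\xi$.

At the right kink of the $n$-th doublet, the doublets $1,\dots,n-1$ are in state $2$, whose factor is
$\one$. Everything else is as on the rays immediately to the right of $x=\xi t$. Let $\Delta^{R,n}$ be
the product (\ref{Delta}) formed with the ties broken by $1\prec2\prec3$, and with the factors of the
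doublets $1,\dots,n$ omitted. Define $\Delta^{L,n}$ likewise with $3\prec2\prec1$. By (\ref{rule}),
$\Delta W(e_j,s)=W(e_j,|\Delta_j(\ri\kappa)|^2s)$ for $j=1,3$. Substitution into (\ref{kink}) completes
the proof of the next theorem.

\begin{theorem}\label{th3}
For simple data and $\xi\in\cV$, uniformly in $x$ as $t\to\pm\infty$,
\[
S^\xi=\hat S^\xi+\sum_{n=1}^l\big[(S_n^R-J)+(S_n^L-J)\big]+o(1).
\]
Here $S_n^R$ and $S_n^L$ are the kinks with $u=0$ and, for $y=x-\xi t$,
\begin{align*}
v_n^R&=\exp\big(4\ri\sgn(\rho_nt)\arctan\re^{-2\kappa_n(y-y_n^R)}\big),\\
v_n^L&=\exp\big(4\ri\sgn(\rho_nt)\arctan\re^{2\kappa_n(y-y_n^L)}\big),\\
y_n^R&=\frac{\ln(2\kappa_n|\rho_nt|)}{2\kappa_n}
+\frac1{\kappa_n}\ln\Big|\frac{\Delta^{R,n}_1(\ri\kappa_n)}{p_{n,1}}\Big|,\\
y_n^L&=-\frac{\ln(2\kappa_n|\rho_nt|)}{2\kappa_n}
-\frac1{\kappa_n}\ln\Big|\frac{\Delta^{L,n}_3(\ri\kappa_n)}{p_{n,3}}\Big| .
\end{align*}
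The error is $O(|t|^{-c})$ for some $c>0$ if $G^\xi$ is diagonal, and $O((\ln|t|)^{-1/2})$ in general.
$\Box$
\end{theorem}

Splitting occurs for odd dispersion laws as well. For $f=-8\lambda^3J$ one finds
$\rho=16\kappa^2\eta$, so a doublet splits whenever $\im(p_1p_3^*)\neq0$.

\subsection{The Two-Component System}

For the system (\ref{sys}) we have $f_0=-\lambda^2$ and $f_1=0$. Hence
\[
V_{12}=2\omega,\quad V_{23}=-2\omega,\quad V_{13}=\xi_0=0,\quad
\im f_0(\mu)=-2\omega\kappa,\quad\rho=-2\kappa|p_2|^2 .
\]
A doublet splits exactly when $p_2\neq0$. If $p_2=0$, its lattice decomposes along the blocks
$\{1,3\}$ and $\{2\}$, as do the reduced lattices of all quadruplets at $\xi=0$. So $\hat S^0$ is a
stationary wave (\ref{wave}). The $\{1,3\}$ block of $G^0$ has the entries $G_{jk}$ for $\lambda t<0$,
and $G_{jk}-G_{j2}G_{2k}/G_{22}$ for $\lambda t>0$. The three theorems combine into the following
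statement.

\begin{corollary}
Let $(u,v)$ solve (\ref{sys}) with simple data, and let the quadruplets have distinct $|\omega_n|$.
Then, uniformly in $x$ as $t\to\pm\infty$,
\begin{align*}
u&=\sum_bu_b+o(1),\\
v&=v_\pm(x)+\sum_b(v_b-1)+\sum_{n=1}^l(v_n^R+v_n^L-2)+o(1).
\end{align*}
The index $b$ runs over the branches of types $(1,2)$ and $(2,3)$, see (\ref{table}), and $(u_b,v_b)$
is the soliton (\ref{quad}) with centre and phase (\ref{shift}). If no doublet splits, the error is
$O(|t|^{-1/2+\epsilon})$. This is the case for the initial values of Remark \ref{rem1}. $\Box$
\end{corollary}

\begin{example}
Take a pure soliton solution of (\ref{sys}) made of $N$ doublets with $p_{n,2}\neq0$ and
$\kappa_1<\dots<\kappa_N$. It resolves into $2N$ kinks. Those on the right are centred at
\[
x=\frac1{2\kappa_n}\ln\Big(4\kappa_n^2|t|\,\frac{|p_{n,2}|^2}{|p_{n,1}|^2}\Big)
+\frac1{\kappa_n}\sum_{m>n}\ln\frac{\kappa_m+\kappa_n}{\kappa_m-\kappa_n}.
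\]
For those on the left, replace $p_{n,1}$ by $p_{n,3}$ and change the overall sign. Each doublet is
pushed outwards by the narrower ones and is not shifted by the wider ones. $\Box$
\end{example}

\section{Conclusions}

We have described the long time behaviour of every member of the hierarchy with a nonlinear
dispersion law, for an open dense set of Schwartz initial data and for the multisoliton solutions of
\cite{GGMV}. The results are as follows:

i) the solution resolves, uniformly in $x$, into groups of solitons and at most one group carrying a
non-dispersing wave, and the data of each group are obtained by a triangular factorization;

ii) a quadruplet with three nonzero components decays or fuses unless $\im f_0(\mu)=0$, so the
elastic scattering found for odd dispersion laws does not extend to the rest of the hierarchy;

iii) a doublet with $\rho\neq0$ breaks into two kinks, whose distance grows like
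$\kappa^{-1}\ln|t|$;

iv) the shifts are sums of explicit pair contributions and of an integral over the continuous
spectrum.

Initial data for which $a(\lambda)$ has real zeros are not covered. For multiple eigenvalues other
than doublets, Theorem \ref{th1} identifies each group but does not describe its internal motion.

\begin{thebibliography}{99}

\bibitem{BC} R. Beals and R. R. Coifman, Scattering and inverse scattering for first order systems,
Comm. Pure Appl. Math. {\bf 37} (1984) 39--90.

\bibitem{DZ} P. Deift and X. Zhou, A steepest descent method for oscillatory Riemann-Hilbert problems.
Asymptotics for the MKdV equation, Ann. of Math. {\bf 137} (1993) 295--368.

\bibitem{Do} Y. Do, A nonlinear stationary phase method for oscillatory Riemann-Hilbert problems,
arXiv:0910.2533.

\bibitem{SIGMA} V. S. Gerdjikov, G. G. Grahovski, A. V. Mikhailov and T. I. Valchev, Polynomial bundles
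and generalised Fourier transforms for integrable equations on A.III-type symmetric spaces, SIGMA
{\bf 7} (2011) 096.

\bibitem{GGMV} V. S. Gerdjikov, G. G. Grahovski, A. V. Mikhailov and T. I. Valchev, On soliton
interactions for the hierarchy of a generalised Heisenberg ferromagnetic model on
$SU(3)/S(U(1)\times U(2))$ symmetric space, J. Geom. Symmetry Phys. {\bf 25} (2012) 23--55,
arXiv:1201.0534.

\bibitem{GMV} V. S. Gerdjikov, A. V. Mikhailov and T. I. Valchev, Reductions of integrable equations on
A.III-type symmetric spaces, J. Phys. A {\bf 43} (2010) 434015.

\bibitem{NMPZ} S. P. Novikov, S. V. Manakov, L. P. Pitaevskii and V. E. Zakharov, {\it Theory of
Solitons: The Inverse Scattering Method}, Plenum, New York, 1984.

\bibitem{PS} A. Pressley and G. Segal, {\it Loop Groups}, Clarendon Press, Oxford, 1986.

\bibitem{St} E. M. Stein, {\it Harmonic Analysis}, Princeton University Press, 1993.

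\bibitem{TU} C.-L. Terng and K. Uhlenbeck, B\"acklund transformations and loop group actions, Comm. Pure
Appl. Math. {\bf 53} (2000) 1--75.

\bibitem{Val} T. Valchev, On a S-integrable nonlinear evolution equation with an additional algebraic
constraint, arXiv:2611.11915.

\bibitem{VY} T. I. Valchev and A. B. Yanovski, Pseudo-Hermitian reduction of a generalized Heisenberg
ferromagnet equation. II. Special solutions, arXiv:1711.06353.

\bibitem{VY2} T. I. Valchev and A. B. Yanovski, New reductions of a matrix generalized Heisenberg
ferromagnet equation, arXiv:1802.03591.

\bibitem{Var} G. G. Varzugin, Asymptotics of oscillatory Riemann-Hilbert problems, J. Math. Phys.
{\bf 37} (1996) 5869--5892.

\bibitem{WO} M. Wadati and K. Ohkuma, Multiple-pole solutions of the modified Korteweg-de Vries
equation, J. Phys. Soc. Japan {\bf 51} (1982) 2029--2035.

\bibitem{WY} D.-S. Wang and Y. Yang, Long-time asymptotics of the Newell equation on the line,
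arXiv:2604.25703.

\bibitem{WM} N. Wiener and P. Masani, The prediction theory of multivariate stochastic processes, I,
Acta Math. {\bf 98} (1957) 111--150.

\bibitem{YV} A. B. Yanovski and T. I. Valchev, Pseudo-Hermitian reduction of a generalized Heisenberg
ferromagnet equation. I. Auxiliary system and fundamental properties, arXiv:1709.09266.

\bibitem{ZGX} X. Zhou, X. Geng and B. Xue, Asymptotic behavior analysis of solutions to the Heisenberg
ferromagnet equation with the Schwartz initial data, arXiv:2609.37573.

\end{thebibliography}

\end{document}
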